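# Two limits are necessary and sufficient for model-free superhedging duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk's outer measure of a set of continuous price paths is the cost of superhedging it without a probability model. It has been open whether this cost equals the supremum of the set's probabilities under martingale measures, and whether Vovk's definition agrees with that of Perkowski and Prömel, who use one lower limit of simple strategies. We show that both equalities fail for Borel sets, each with values 0 and 1. We then show that two iterated lower limits give exact duality for every nonnegative Borel claim on the whole path space. Further limits never lower the price, even for nonmeasurable claims.

## 1. Introduction

### 1.1 The problem

Let $\Omega=C([0,1],\mathbb R^d)$, with coordinate process $S$ and raw filtration $(\mathcal F^0_t)$. Put $\mathcal F_t=\mathcal F^0_{t+}$ for $t<1$ and $\mathcal F_1=\mathcal F_1^0$. Write $\omega^t=\omega(\cdot\wedge t)$. Following [3], a *gain* is a process

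$$G_t=\sum_{i\ge1}h_i\cdot(S_{\tau_{i+1}\wedge t}-S_{\tau_i\wedge t}).$$

Here $\tau_1\le\tau_2\le\cdots$ are $(\mathcal F_t)$-stopping times, eventually equal to $1$ on each path, and each $h_i$ is bounded and $\mathcal F_{\tau_i}$-measurable. Let $\mathcal K_\lambda$ be the set of everywhere nonnegative processes $\lambda+G$. We call these *capital processes*.

A claim $\xi:\Omega\to[0,\infty]$ has the following prices.

* $E_\Sigma(\xi)$ is the infimum of $\sum_n\lambda_n$ over $K^n\in\mathcal K_{\lambda_n}$ with $\sum_nK^n_1\ge\xi$. This is Vovk's original definition [9].
* $E_1(\xi)$ is the infimum of $\lambda$ such that $\liminf_nK^n_1\ge\xi$ for some $K^n\in\mathcal K_\lambda$. This is the definition of Perkowski and Prömel [8].
* $E_2(\xi)$ is the infimum of $\lambda$ such that $\liminf_m\liminf_nK^{m,n}_1\ge\xi$ for some $K^{m,n}\in\mathcal K_\lambda$.
* $E_\infty(\xi)$ is the infimum of $\lambda$ such that $\xi$ is dominated by a member of the smallest class that contains $\{K_1:K\in\mathcal K_\lambda\}$ and is closed under sequential $\liminf$. This transfinite definition is due to Vovk [10].

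We identify sets with their indicators. Let $\mathcal M$ be the set of laws under which $S-S_0$ is a local martingale. For universally measurable $\xi$, Fatou's lemma and the definitions give

$$\sup_{Q\in\mathcal M}\mathbb E_Q\xi\le E_\infty(\xi)\le E_2(\xi)\le E_1(\xi)\le E_\Sigma(\xi).\tag{1}$$

The problem is to decide which of these inequalities are equalities. It includes the question whether a property that holds almost surely under all martingale measures must hold for "typical price paths" in the sense of [8, 9].

Bartl, Kupper, Prömel and Tangpi [3, Remark 2.8] write that "one would expect" the outer measures $E_1$ and $E_\Sigma$ to coincide. They record that, for general measurable sets, only the inequalities $\sup_QQ(A)\le E_1(A)\le E_\Sigma(A)$ are known.

### 1.2 Previous results

The strongest results known to us are the following.

* Vovk [9] proved equality for time-superinvariant sets of one-dimensional paths on $[0,\infty)$. Beiglböck, Cox, Huesmann, Perkowski and Prömel [1] developed this into a duality for time-invariant claims with static options.
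* Vovk [10] proved duality for $E_\infty$ and lower semicontinuous claims on positive one-dimensional paths.
* Bartl, Kupper, Prömel and Tangpi [3] proved duality for $E_1$ and lower limits of continuous claims, with $\Omega$ replaced by a $\sigma$-compact set closed under stopping.
* Bartl, Kupper and Neufeld [2] proved duality for $E_\infty$ and Borel claims when $d=1$ and the pair $(\omega,\langle\omega\rangle)$ is restricted to a $\sigma$-compact set closed under stopping.
* Cheridito, Kiiski, Prömel and Soner [4] proved Borel duality with the transfinite closure in a different market. It has static options, and its paths form a subset of Skorokhod space that is closed in Jakubowski's topology. They also showed that the closure cannot in general be dropped there. The space of continuous paths is not such a closed set.

### 1.3 New results

**Theorem 1.** For every $d\ge1$ there are Borel sets $A,B\subset\Omega$ with

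$$\sup_{Q\in\mathcal M}Q(A)=E_2(A)=0,\qquad E_1(A)=1,$$
$$E_1(B)=0,\qquad E_\Sigma(B)=1.$$

**Theorem 2.**

(a) For arbitrary $\xi_k:\Omega\to[0,\infty]$,
$$E_2(\liminf_k\xi_k)\le\liminf_kE_2(\xi_k).$$
Consequently $E_2=E_\infty$ on all claims.

(b) Let $\Xi\subset\Omega$ be nonempty, analytic and closed under stopping, for instance $\Xi=\Omega$. Let $\xi\ge0$ be upper semianalytic, for instance Borel. Then
$$E_2(\xi1_\Xi)=\sup\{\mathbb E_Q\xi:\ Q\in\mathcal M,\ Q(\Xi)=1\}.$$

Thus, for Borel claims, the first two inequalities in (1) are always equalities and the last two can be strict.

### 1.4 Method

Our starting point is Zhang's paper [11] on the law of the iterated logarithm under sublinear expectations. It studies an analogue of (1), in which a supremum of measures lies below several outer capacities generated by a sublinear expectation. Zhang shows that continuity of these capacities cannot be assumed. Instead he represents the expectation by a weakly compact family of dominated measures and takes decreasing limits only along closed sets [11, Proposition 4.2]. He obtains lower bounds from independent blocks and explicitly constructed product measures.

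We apply this approach to superhedging prices. The compactness step is Lemma 6; it has earlier roots in [5] and is close to arguments in [3]. Product measures on sparse blocks give the lower bounds in Theorem 1.

Two further arguments are needed. The first selects the blocks by Ramsey theory, and was suggested by the treatment of the shift graph in [7]. The second is a diagonalization of trading strategies that proves Theorem 2(a). The final use of Choquet's theorem follows [2, 4].

## 2. Preliminaries

We use four theorems from Kechris [6]. All spaces in them are Polish, and $[H]$ denotes the space of infinite subsets of an infinite set $H\subset\mathbb N$.

* **Montgomery–Novikov (16.1).** If $R\subset X\times Y$ is Borel, then $\{x:R_x\text{ is nonmeager}\}$ is Borel.
* **Arsenin–Kunugui (18.18).** A Borel set with compact sections has Borel projection.
* **Galvin–Prikry (19.11).** For every finite Borel partition of $[H]$, there is an infinite $H'\subset H$ such that $[H']$ lies in one piece.
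* **Choquet (30.13).** Let $\gamma$ be a monotone $[0,\infty]$-valued function on all subsets of $X$, continuous along increasing sequences and finite on compact sets. Suppose $\gamma(C)=\inf\{\gamma(O):O\supset C\text{ open}\}$ for compact $C$. Then the value of $\gamma$ on an analytic set is the supremum of its values on the compact subsets.

We also use the following elementary facts.

**Copying.** Boundedness of each holding is no restriction. If the $h_i$ are merely finite, put $n_i=\sum_{j\le i}(1+\lceil|h_j|\rceil)$. List $\tau_i$ in places $n_{i-1}+1,\dots,n_i$, with holding $h_i$ in the last place and $0$ in the others. The $n$-th holding is then bounded by $n$.

Gains form a vector space. If the $G^l$ are gains, $\sigma\le\tau$ are stopping times and $l$ is an $\mathcal F_\sigma$-measurable index, then $G^l_{\tau\wedge t}-G^l_{\sigma\wedge t}$ is a gain. We say that it *copies* $G^l$ from $\sigma$ to $\tau$.

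**Capital processes.** By continuity, $K_t$ is $\mathcal F^0_t$-measurable, so $K_t(\omega)=K_1(\omega^t)$. On any time interval where $S$ is a local martingale, $K$ is a nonnegative local martingale, hence a supermartingale.

**Stopping times.** A *process* is jointly Borel and adapted. A Borel function is $\mathcal F_t^0$-measurable exactly when it is invariant under $\omega\mapsto\omega^t$. Hence a process evaluated at a stopping time $\tau$ is $\mathcal F_\tau$-measurable. By Arsenin–Kunugui, the first entry time of a Borel adapted set with closed time sections is a stopping time. We put $\inf\emptyset=\infty$.

## 3. Proof of Theorem 1

We use only the first coordinate and keep the others constant, so assume $d=1$.

### 3.1 The sets

For $k\ge1$, call $[2^{-k},2^{1-k}]$ *block* $k$. Put

$$t_{k,j}=2^{-k}(2-2^{-j}),\qquad a_{k,j}=2^{-k}4^{-j},$$

and call $[t_{k,j-1},t_{k,j}]$, for $j\ge1$, *slot* $j$ of that block. Let $C^{k,n}$ be the gain

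$$\sum_{j=1}^na_{k,j}^{-1}\big(S_{t\wedge t_{k,j}}-S_{t\wedge t_{k,j-1}}\big),$$

stopped when it first reaches $\pm1$. The blocks do not overlap, so

$$M^{m,n}=\prod_{k\le m}\big(1+\tfrac12C^{k,n}\big)$$

belongs to $\mathcal K_1$. Define the Borel sets

$$A=\{\liminf_m\liminf_nM_1^{m,n}=\infty\},\qquad B=\{\lim_mM_1^{m,1}=\infty\}.$$

Scaling gives $E_2(A)=E_1(B)=0$. By (1), $A$ is null under every $Q\in\mathcal M$. It remains to prove $E_1(A)\ge1$ and $E_\Sigma(B)\ge1$.

### 3.2 Random paths with prescribed outcomes

Let $W$ be the set of continuous $\beta:[0,\infty)\to[-1,1]$ that start at $0$, reach $\pm1$, and are constant from then on. Write $\beta(\infty)$ for the final value, and put $W_+=\{\beta:\beta(\infty)=1\}$.

Let $\nu$ be the law of Brownian motion stopped at $\pm1$ and conditioned to stop at $+1$. If $w\sim\nu$ and $x$ is an independent fair sign, then $xw$ is a stopped Brownian motion.

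On $W\times W_+^{\mathbb N}$, with coordinates $(\beta,y)$, let $\mathcal G_r=\sigma(y,\beta(s):s\le r)$. For dyadic $q\ge0$, fix countable algebras $\mathcal A_q$ that increase with $q$ and generate $\mathcal G_q$. A *plan* is a sequence $0=\theta_0\le\theta_1\le\cdots$ of functions of $(\beta,y)$ such that:

* each $\theta_j$ takes finitely many values, all dyadic or infinite;
* $\{\theta_j\le q\}\in\mathcal A_q$ for all dyadic $q$;
* $\theta_j\equiv\infty$ for all large $j$.

There are countably many plans. The *trivial plan* has $\theta_1\equiv\infty$.

Fix increasing homeomorphisms $\varphi_{k,j}$ from the slots onto $[0,\infty]$. To *play* a plan on block $k$ is to set, for $t$ in slot $j$,

$$S_t-S_{t_{k,j-1}}=a_{k,j}\Big[\beta\big((\theta_{j-1}+\varphi_{k,j}(t))\wedge\theta_j\big)-\beta(\theta_{j-1})\Big].\tag{2}$$

Then $C^{k,n}_1=\beta(\infty)$ for all large $n$, and for all $n$ if the plan is trivial. The oscillation of $S$ on the block is at most $2^{-k}$.

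Let $N=\{k_1<k_2<\cdots\}\in[\mathbb N]$, let $z=((x_i,u_i))_{i\ge1}$ be a sequence of signs and plans, and let $w\in W_+^{\mathbb N}$. Define a path $\omega(N,z,w)$ as follows. It starts at $0$ and is constant on blocks outside $N$. On block $k_i$ it plays $u_i$ with

$$\beta=x_iw_i,\qquad y=(w_{i+1},w_{i+2},\dots).$$

The oscillations are summable, so this defines a continuous path, which is Borel in $(N,z,w)$. Note that the index $i$ runs backwards in time. We have

$$\lim_nM_1^{m,n}(\omega(N,z,w))=\prod_{i:\,k_i\le m}(1+x_i/2).\tag{3}$$

A superscript $(i)$ denotes deletion of the first $i$ terms of a sequence or set. Stopping $\omega(N,z,w)$ at time $2^{-k_i}$ gives $\omega(N^{(i)},z^{(i)},w^{(i)})$. Juxtaposition denotes concatenation.

**Lemma 1.** Let $K\in\mathcal K_\lambda$ take values in $[0,1]$, and put
$$F(N,z)=\int K_1(\omega(N,z,w))\,\nu^{\mathbb N}(dw).$$
Then $F$ is Borel, and for all $N$ and $z$:

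(a) $F(N^{(i)},z^{(i)})\to\lambda$ as $i\to\infty$.

(b) $F(N,(+1,u)z)+F(N,(-1,u)z)\le2F(N^{(1)},z)$ for every plan $u$.

(c) $\inf_uF(N,(+1,u)z)\le F(N^{(1)},z)$.

Part (c) says that a block can have outcome $+1$ while a given strategy gains almost nothing from it.

*Proof.* Measurability follows from Fubini's theorem. The number in (a) is the expectation of $K_{2^{-k_i}}(\omega(N,z,w))$, so (a) follows by bounded convergence.

Let $k=\min N$. For (b), choose the first sign fairly and condition on $y$. The path before block $k$ is then fixed. The clock in (2) is an increasing family of stopping times for the bounded martingale $\beta$. By optional sampling, $S$ is a continuous martingale from time $2^{-k}$ on. The supermartingale property of $K$ gives (b).

For (c), fix $\eta>0$ and let $(\beta,y)$ have law $\nu\otimes\nu^{\mathbb N}$. The path before block $k$ is a function of $y$. We first construct countably valued $(\mathcal G_r)$-stopping times $\theta_j$ that need not form a plan.

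Suppose $\theta_0,\dots,\theta_{j-1}$ are given. Where $\theta_{j-1}=\infty$, put $\theta_j=\infty$. Elsewhere, run (2) provisionally with $\theta_j=\infty$. Let $\Delta_j(r)$ be the increment of $K$ from the start of slot $j$ until the clock shows $r\in[\theta_{j-1},\infty]$. It is continuous in $r$, and $\mathcal G_r$-measurable on $\{\theta_{j-1}\le r\}$. Hence

$$\theta_j'=\inf\{r\in[\theta_{j-1},\infty):\Delta_j(r)\ge\eta2^{-j}\}$$

is a stopping time, and $\Delta_j(\theta'_j)\le\eta2^{-j}$. Obtain $\theta_j$ by rounding $\theta'_j$ up to a dyadic grid. Choose the grid so fine that $\Delta_j(\theta_j)>2\eta2^{-j}$ has probability at most $\eta2^{-j}$.

For every $(\beta,y)$, some $\theta_j$ is infinite. Suppose not. Formula (2) still defines a continuous path, because $\sum_ja_{k,j}<\infty$. On this path $K$ trades finitely often, so it has a constant holding $h$ in all sufficiently late slots of the block. Yet its increment reaches $\eta2^{-j}$ during each slot $j$. Thus $\eta2^{-j}\le2|h|2^{-k}4^{-j}$ for all large $j$, which is impossible.

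We can now find a plan that agrees with $(\theta_j)$ with probability at least $1-2\eta$. Choose $J$ with $\mathbb P(\theta_J<\infty)\le\eta$, and use the value $\infty$ from index $J$ on. For $j<J$, keep finitely many finite values $q$ of $\theta_j$, and approximate each event $\{\theta_j=q\}$ in probability by an event in $\mathcal A_q$. Use the least $q$ whose approximating event occurs, or $\infty$ if none does. Finally take running maxima in $j$.

Under this plan, $K$ gains at most $2\eta$ on the block, except with probability at most $3\eta$. Since $0\le K\le1$, its expected gain is at most $5\eta$. ∎

### 3.3 Proof that $E_\Sigma(B)=1$

Suppose $\sum_nK^n_1\ge1_B$ and $\sum_nK^n_0=\lambda<1$. Fix $\varepsilon\in(0,1)$. Group the series into consecutive finite sums $\hat K^0,\hat K^1,\dots$ with $\hat K^i_0\le\varepsilon4^{-i}$ for $i\ge1$. Stop each $\hat K^i$ when it reaches $1$. We still have $\sum_i\hat K^i_1\ge1_B$.

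Let $z^*$ have all signs $+1$ and all plans trivial. Every path $\omega(N,z^*,w)$ lies in $B$. Let $F_i(N)$ be the function of Lemma 1 for $\hat K^i$, evaluated at $(N,z^*)$. Then $\sum_iF_i(N)\ge1$, and Lemma 1(b) gives $F_i(N)\le2F_i(N^{(1)})$.

By Galvin–Prikry there are infinite sets $H_0\supset H_1\supset\cdots$ such that the inequality

$$F_i<\hat K^i_0+\varepsilon4^{-i}$$

holds everywhere or nowhere on $[H_i]$. By Lemma 1(a), it holds everywhere. Choose $N$ with $k_{i+1}\in H_i$ for all $i\ge0$. Then $N^{(i)}\subset H_i$, and

$$1\le\sum_{i\ge0}2^iF_i(N^{(i)})\le\sum_{i\ge0}2^i\big(\hat K^i_0+\varepsilon4^{-i}\big)\le\lambda+3\varepsilon.$$

This is false for small $\varepsilon$. ∎

### 3.4 Proof that $E_1(A)=1$

The idea is that a strategy which bets on a block can be made to lose. The majority of $+1$ outcomes required by $A$ can then be restored using blocks from which that strategy gains nothing.

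Suppose $K^n\in\mathcal K_\lambda$, $\lambda<1$, and $\liminf_nK^n_1\ge1_A$. Stop each $K^n$ at $1$, and let $F_n$ be its function from Lemma 1.

**A space of outcomes.** A *letter* is a triple $(x,u,c)$ consisting of a sign, a plan and a weight $c\in\{1,-2\}$. The weight $c=1$ is allowed only if $x=+1$. Weights have no effect on the path or on $F_n$.

Let $Z$ be the set of infinite sequences of letters whose weights have nonnegative partial sums. It is closed in a countable product of countable discrete spaces, so it is Polish.

Among the first $i$ letters of any $z\in Z$, at least $2i/3$ have sign $+1$. The corresponding product in (3) is at least $(9/8)^{i/3}$. Hence $\omega(N,z,w)\in A$ for all $w$, and

$$F_n(N,z)\to1\qquad(N\in[\mathbb N],\ z\in Z).\tag{4}$$

Call a nonempty finite word *balanced* if its weights have nonnegative partial sums and total $0$. For balanced $s$, the map $z\mapsto sz$ is a homeomorphism from $Z$ onto the clopen subset $sZ$ of $Z$. Every initial segment of an element of $Z$ extends to arbitrarily long balanced words. Therefore every nonempty open set contains some $sZ$, and comeager many $z$ have infinitely many balanced initial segments.

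Define

$$\psi_n(N)=\inf\big\{a:\{z\in Z:F_n(N,z)<a\}\text{ is nonmeager}\big\},\qquad\psi=\liminf_n\psi_n.$$

These functions are Borel by Montgomery–Novikov. For each $N$, we have $F_n(N,\cdot)\ge\psi_n(N)$ on a comeager set.

**Step 1: $0\le\psi_n\le\lambda$.** Fix $n$, $N$ and $\eta>0$. For a balanced word $s'$, put

$$R_{s'}=\{z'\in Z:F_n(N,s'z')<\lambda+\eta\}.$$

By Lemma 1(a), comeager many $z$ can be written as $sz'$ with $s$ balanced and $F_n(N^{(|s|)},z')<\lambda+\eta$. Apply Lemma 1(c) once for each letter of $s$, starting with the last. This gives a word $s'$ with all signs $+1$ and the same weights as $s$, such that $z'\in R_{s'}$.

The countably many sets $sR_{s'}$ thus cover a comeager set. Some $R_{s'}$ is therefore nonmeager, and so is $s'R_{s'}$. Hence $\psi_n(N)\le\lambda+\eta$.

**Step 2: choosing the blocks.** Fix $\varepsilon>0$ and put $\eta_i=\varepsilon4^{-i}$. By Galvin–Prikry there are infinite sets $H_1\supset H_2\supset\cdots$ such that $\psi([H_i])$ has diameter at most $\eta_i$. The closures of these images have a common point $\mu\in[0,\lambda]$, so

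$$|\psi-\mu|\le\eta_i\quad\text{on }[H_i].\tag{5}$$

Choose $N=\{k_1<k_2<\cdots\}$ such that $k_i\in H_i$ and at least $i+2$ elements of $H_i$ are smaller than $k_i$. Then $N^{(i-1)}\subset H_i$.

By (4) and the Baire category theorem, there are $n_0$ and a balanced word $s=\ell_1\cdots\ell_j$ such that, for comeager many $z\in Z$,

$$F_n(N,sz)>1-\varepsilon\quad\text{for all }n\ge n_0.\tag{6}$$

Write $\ell_i=(x_i,u_i,c_i)$ and $r_i=c_1+\dots+c_i+2$, so that $2\le r_i\le i+2$. Form $N_i\in[H_i]$ by adding to $N^{(i-1)}$ exactly $r_i$ elements of $H_i$ smaller than $k_i$.

By (5), we can fix $n\ge n_0$ such that

$$\psi_n(N^{(j)})<\mu+2\eta_{j+1},\qquad\psi_n(N_i)>\mu-2\eta_i\quad(1\le i\le j).$$

Indeed, the first inequality holds infinitely often and the others hold eventually. A nonmeager set meets every countable intersection of comeager sets. So we can fix $z\in Z$ satisfying (6) and

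$$F_n(N^{(j)},z)<\mu+2\eta_{j+1},\tag{7}$$

$$F_n(N_i,s'z)>\mu-2\eta_i\quad\text{for all }i\le j\text{ and all balanced }s'.\tag{8}$$

**Step 3: reversing one outcome.** Let $\ell'_i=(-x_i,u_i,-2)$, and put

$$f_i=F_n(N^{(i)},\ell_{i+1}\cdots\ell_jz),\qquad f'_i=F_n(N^{(i-1)},\ell'_i\ell_{i+1}\cdots\ell_jz).$$

Let $\eta>0$. Applying Lemma 1(c) $r_i$ times gives a word $p$ of $r_i$ letters, each of sign $+1$ and weight $1$, such that

$$F_n(N_i,p\,\ell'_i\ell_{i+1}\cdots\ell_jz)\le f'_i+\eta.$$

The total weight of $p\,\ell_i'$ is $c_1+\dots+c_i$, so $p\,\ell'_i\ell_{i+1}\cdots\ell_j$ is balanced. By (8), and since $\eta$ is arbitrary, $f'_i\ge\mu-2\eta_i$.

Lemma 1(b) says that $f_{i-1}+f_i'\le2f_i$. Thus

$$f_{i-1}-\mu\le2(f_i-\mu)+2\eta_i\qquad(1\le i\le j).$$

Iterating and using (7), we obtain

$$f_0-\mu\le\sum_{i=1}^{j+1}2^i\eta_i\le\varepsilon.$$

With (6), this gives $1-\varepsilon<f_0\le\lambda+\varepsilon$, which is false for small $\varepsilon$. Theorem 1 is proved. ∎

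## 4. Proof of Theorem 2(a)

We show that a bounded double lower limit can be replaced by a single one, outside a set whose $E_2$-price is zero.

The functional $E_2$ is countably subadditive. Indeed, given hedges $K^{i,m,n}\in\mathcal K_{\lambda_i}$ of claims $\xi_i$, the processes $\sum_{i\le m}K^{i,m,n}+\sum_{i>m}\lambda_i$ hedge $\sum_i\xi_i$.

Call a set $R$ *negligible* if $E_2(R)=0$. In this section, *typically* means outside a negligible set. Countable unions of negligible sets are negligible. Also $E_2(\infty1_R)=0$ for negligible $R$, so changing a claim on $R$ does not change its price.

We use the following test.

**Test.** Let $G^{m,n}$ be gains and let $c,C>0$. Suppose that on each path in $R$, for all large $m$ and then for all large $n$,
$$\min_tG^{m,n}_t>-C,\qquad G^{m,n}_1\ge c.$$
Then $E_2(R)\le C/c$.

To see this, stop $C+G^{m,n}$ at zero and divide by $c$.

For a process $V$ and a gain $G$, put

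$$D(V,G)=\sup_{s\le t}\big[(V_t-V_s)-(G_t-G_s)\big].$$

For $\delta\ge0$, call $V$ *$\delta$-tradable* if it takes values in $[0,1]$, all its paths are upper semicontinuous, and there are gains $G^n$ with $\limsup_nD(V,G^n)\le\delta$ typically. A capital process with values in $[0,1]$ is $0$-tradable. Since gains are continuous, a $\delta$-tradable process typically satisfies

$$V_t\le\liminf_{s\uparrow t}V_s+\delta\qquad(0<t\le1).\tag{9}$$

Let $\mathrm{Up}_{a,b}(f)$ be the supremum of the integers $p$ for which there are $s_1<t_1<\dots<s_p<t_p$ with $f(s_i)<a$ and $f(t_i)>b$. Let $\mathbb D$ be the set of dyadic rationals in $[0,1]$.

### 4.1 Countable infima

**Lemma 2.** Let $V^1,V^2,\dots$ be $\delta$-tradable, and let $U=\inf_lV^l$. Typically:

(a) $\mathrm{Up}_{a,b}(U)<\infty$ for all rationals $a,b$ with $b-a>\delta$.

(b) $U_t\le\limsup_{s\uparrow t}U_s+2\delta$ for all $t>0$.

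(c) $\lim_{h\downarrow0}\sup_{0\le t-s\le h}(U_t-U_s)\le3\delta$.

If $\delta=0$, then typically $U$ is left-continuous and has right limits $U_{t+}\le U_t$.

*Proof.* The process $U$ is upper semicontinuous. Let $G^{l,n}$ be the gains associated with $V^l$. Fix rationals with $b-a>\delta$, and put $g=(b-a-\delta)/2$.

We adapt Doob's upcrossing strategy. A *trade* may be opened at a stopping time where $U<a$. It selects the least $l$ with $V^l<a$, and closes when $V^l\ge b$ for the first time. Suppose that for each $m$ we have a scheme of boundedly many successive trades. Implement it by copying $G^{l,n}$ during each trade.

On a typical path, scheme $m$ uses finitely many indices $l$, and they do not depend on $n$. For large $n$, every closed trade therefore earns at least $g$, and no trade is ever down by more than $1+\delta+g$. By the Test, the set where the number of closed trades tends to infinity with $m$ is negligible.

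For (a), scheme $m$ opens a trade at each multiple of $2^{-m}$ where $U<a$ and no trade is open. Every upcrossing interval $(s_i,t_i)$ contains a dyadic time with $U<a$. For large $m$, some trade thus closes in $(s_i,t_i]$. So infinitely many upcrossings force the number of closed trades to infinity.

Suppose (b) fails at $t$, on a path where (9) holds for every $V^l$. There are rationals $r<t$ and $a,b$ such that

$$U<a\text{ on }[r,t),\qquad b-a>\delta,\qquad U_t>b+\delta.$$

By (9), every $V^l$ exceeds $b$ just before $t$. Hence every trade opened in $[r,t)$ closes before $t$. Let scheme $m$ open at $r$ and reopen immediately at each closing time, provided $U<a$, for up to $m$ trades. On the path in question it closes $m$ trades. A union over $r,a,b$ proves (b).

For (c), consider $s_n\le t_n$ converging to a common point $t$. By (a), the upper and lower limits of $U$ on either side of $t$ differ by at most $\delta$. If all $s_n>t$, this gives $\limsup_n(U_{t_n}-U_{s_n})\le\delta$. If all $s_n\le t$, then (a) and (b) give $\liminf_nU_{s_n}\ge U_t-3\delta$, while $\limsup_nU_{t_n}\le U_t$. Passing to subsequences proves (c).

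The last assertion follows from (a), (b) and upper semicontinuity. ∎

### 4.2 One lower limit

In this subsection, $X^m\in\mathcal K_\lambda$ take values in $[0,1]$. Put

$$Y^k=\inf_{m\ge k}X^m,\qquad Y=\sup_kY^k,$$
$$L_t=\limsup_{s\downarrow t,\ s\in\mathbb D}Y_s\quad(t<1),\qquad L_1=Y_1.$$

The next lemma is a pathwise analogue of Meyer's theorem on increasing limits of right-continuous supermartingales.

**Lemma 3.** Typically, $L$ is càdlàg, $L_t\le Y_t$ for all $t$, $Y_t\le L_{t-}$ for $t>0$, and

$$\liminf_nX^{m_n}_{t_n}\ge L_t\quad\text{whenever }m_n\to\infty\text{ and }t_n\to t.\tag{10}$$

*Proof.* By Lemma 2, typically every $Y^k$ is left-continuous with right limits $Y^k_{t+}\le Y^k_t$.

Fix rationals $a<b$. Use the scheme from Lemma 2(a) with mesh $2^{-n}$ for the family $(X^m)_{m\ge k}$, copying these processes exactly. The resulting gains satisfy $G^{k,n}\ge-1$ and

$$\liminf_nG_1^{k,n}\ge(b-a)\mathrm{Up}_{a,b}(Y^k)-1.$$

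By the Test and pointwise convergence, typically

$$\mathrm{Up}_{a,b}(Y)\le\liminf_k\mathrm{Up}_{a,b}(Y^k)<\infty\tag{11}$$

for all such $a,b$. Thus $Y$ has one-sided limits, $L$ is càdlàg, and $L_{t-}=Y_{t-}\ge\sup_kY^k_{t-}=Y_t$.

For $t<1$, define

$$e_t=\sup_k\ \liminf_{s\downarrow t,\ s\in\mathbb D}Y_s^k.$$

Clearly $e\le L$. We claim that typically $e=L$ on $[0,1)$.

Fix rationals $a<b$ and consider the random set $R=\{t<1:e_t<a,\ L_t>b\}$. Let $\kappa_t$ be the lower limit, as $k\to\infty$, of the number of upcrossings of $Y^k$ along $\mathbb D\cap[0,t]$. On every path,

$$t\in R,\ t'>t\quad\Longrightarrow\quad\kappa_{t'}\ge\kappa_t+1.$$

Indeed, choose a dyadic $u\in(t,t')$ with $Y_u>b$. For every large $k$ we have $Y^k_u>b$, and $Y_s^k<a$ for some dyadic $s\in(t,u)$.

For each integer $j$, the set $R\cap\{\kappa=j\}$ therefore has at most one point. Its first entry time $\alpha$ is a stopping time. By (11), it suffices to show that each such event $\{\alpha<1\}$ is negligible.

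Fix $0<\eta<(b-a)/2$ and define new gains $G^{k,n}$. At time $\alpha+1/n$, if this is less than $1$, select the least $m\ge k$ with $|X^m-e_\alpha|<\eta$, if there is one. Copy $X^m$ until it leaves $(e_\alpha-\eta,b)$. Then $G^{k,n}\ge-2\eta$.

Take a typical path with $\alpha<1$. There are $k_0$ and $u>\alpha$ such that $Y^{k_0}>e_\alpha-\eta$ on $(\alpha,u]$ and $Y_u>b$. Let $k\ge k_0$ be so large that $Y^k_u>b$. Since $Y^k_{\alpha+}\le e_\alpha$, a selection is made before $u$ for all large $n$. The selected process stays above $e_\alpha-\eta$ until $u$, and reaches $b$ by then. Thus $G_1^{k,n}\ge(b-a)/2$.

The Test gives $E_2(\{\alpha<1\})\le6\eta/(b-a)$. Letting $\eta\downarrow0$ proves the claim.

Typically, then, $L_t=\sup_kY^k_{t+}\le Y_t$ for $t<1$. The left side of (10) is at least $\liminf_nY^k_{t_n}$ for each $k$. This is at least $Y^k_{t+}$ if $t<1$, and equals $Y_1^k$ if $t=1$. Taking the supremum over $k$ proves (10). ∎

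**Lemma 4.** For every $\delta>0$ there is an $8\delta$-tradable process $V$ such that, typically, $V_0\le\lambda$ and $V_1\ge\liminf_mX^m_1$.

*Proof.* Define $\tau_0=0$, $v_i=L_{\tau_i}$, and

$$\tau_{i+1}=\inf\{t\in\mathbb D:t>\tau_i,\ |L_t-v_i|>\delta\}\wedge1.$$

Put $V_t=\max\{v_i:\tau_i\le t\le\tau_{i+1}\}$. On paths where all $\tau_i<1$, put $V_t=1$ instead for $t\ge\sup_i\tau_i$. This defines a process with upper semicontinuous paths.

On a typical path $L$ is càdlàg, so the $\tau_i$ increase strictly until they reach $1$, which takes finitely many steps. Moreover, $|L-v_i|\le\delta$ on $[\tau_i,\tau_{i+1})$, and $v_{i+1}\le v_i+\delta$ by Lemma 3. Also $V_0=L_0\le\lambda$ and $V_1\ge Y_1$.

Let $\eta_i=\delta2^{-i-1}$ and

$$\rho_i=\inf\{t\in\mathbb D:t>\tau_i,\ L_t>v_i+\eta_i\}\wedge\tau_{i+1}.$$

On a typical path with $\tau_i<1$, we have $\rho_i>\tau_i$ and $Y_{\rho_i}\le L_{\rho_i-}\le v_i+\eta_i$.

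The gain $G^n$ trades as follows, for each $i\le n$. At $\rho_i$ it selects the least $m\ge n$ with $X^m_{\rho_i}<Y_{\rho_i}+\eta_i$. It copies $X^m$ until $\tau_{i+1}$, or until the increment since $\rho_i$ reaches $\pm3\delta$ if that happens first.

Write $g_i^n=G^n_{\tau_{i+1}}-G^n_{\tau_i}$. We claim that, on a typical path with $\tau_i<1$,

$$\liminf_ng_i^n\ge v_{i+1}-v_i-2\eta_i.\tag{12}$$

Pass to a subsequence that realizes the lower limit and along which the end times of the copying converge to some $t\in[\rho_i,\tau_{i+1}]$. By (10),

$$\lim g_i^n\ge L_t-v_i-2\eta_i.$$

If $t=\tau_{i+1}$, this is (12). Otherwise $g_i^n=\pm3\delta$ eventually, and the right side is at least $-2\delta$. So eventually $g_i^n=3\delta\ge v_{i+1}-v_i$, and (12) again holds.

Finally, let $s<t$. Write $V_s=v_i$ and $V_t=v_j$, where $s\in[\tau_i,\tau_{i+1}]$ and $t\in[\tau_j,\tau_{j+1}]$. Then $i\le j$. Since $\sum_i2\eta_i=2\delta$, (12) gives

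$$G^n_t-G^n_s\ge G^n_{\tau_j}-G^n_{\tau_i}-6\delta\ge v_j-v_i-8\delta-o(1).$$

The error is uniform in $s,t$, because the path has finitely many nontrivial intervals. ∎

### 4.3 Diagonalization

**Lemma 5.** Let $\delta_1\ge\delta_2\ge\dots>0$ with $\sum_l\delta_l\le\varepsilon$, and let $\lambda\ge0$. Suppose $V^l$ is $\delta_l$-tradable and typically $V^l_0\le\lambda$. Then there are $K^n\in\mathcal K_{\lambda+18\varepsilon}$ such that, typically,
$$\liminf_nK^n_1\ge\liminf_lV^l_1.$$

*Proof.* Let $G^{l,n}$ be the gains associated with $V^l$, and put $U^k=\inf_{l\ge k}V^l$.

The $n$-th strategy starts with capital $\lambda+18\varepsilon$. It goes through stages $k=n,n-1,\dots,1$, each starting when the previous one ends. Stage $k$, started at time $\sigma$, consists of three steps.

1. Hold nothing until $\rho=\inf\{t\ge\sigma:U^k_t\ge U^k_\sigma+5\delta_k\}$.
2. Select the least $l\ge k$ with $V^l_\rho<U^k_\rho+5\delta_k$.
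3. Copy $G^{l,n}$. End the stage at the first $t\ge\rho$ for which the shortfall
$$(V^l_t-V^l_\rho)-(G_t^{l,n}-G_\rho^{l,n})$$
is at least $2\delta_k$.

Both times are first entry times of sets with closed sections, so they are stopping times. Trading ceases if stage $1$ ends or the capital reaches zero. This defines $K^n\in\mathcal K_{\lambda+18\varepsilon}$.

Fix a typical path. By Lemma 2(c), for each $k$ there is $h_k>0$ such that

$$U^k_t-U^k_s\le4\delta_k\quad\text{whenever }0\le t-s\le h_k.\tag{13}$$

*The capital stays above the current infimum.* If $\rho\le1$, then (13) gives $\rho>\sigma+h_k$ and $U^k_\rho\le U^k_\sigma+9\delta_k$. Thus $V^l_\rho\le U^k_\sigma+14\delta_k$. By (9), the shortfall is at most $3\delta_k$ up to and including the end of the stage. Since $U^k\le V^l$, throughout the stage

$$K^n_t-U^k_t\ge K^n_\sigma-U^k_\sigma-17\delta_k.$$

Passing to the next stage costs nothing, because $U^{k-1}\le U^k$. By induction,

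$$K^n_t\ge U^k_t+\varepsilon\quad\text{throughout stage }k.\tag{14}$$

In particular, the capital never reaches zero on this path.

*For fixed $k$, the selected index is bounded independently of $n$.* For each $t\in[0,1]$, choose $l(t)\ge k$ with $V^{l(t)}_t<U^k_t+\delta_k$. By upper semicontinuity, $V^{l(t)}<U^k_t+\delta_k$ on a neighbourhood of $t$ of radius less than $h_k$. Take a finite subcover of $[0,1]$, and let $l^*$ be its largest index $l(t)$.

Suppose $\rho$ lies in the member of this subcover centred at $t$. If $t\ge\rho$, then $U^k_t\le U^k_\rho+4\delta_k$ by (13). If $t<\rho$, then $t\in(\sigma,\rho)$, so $U^k_t<U^k_\rho$. In both cases $V^{l(t)}_\rho<U^k_\rho+5\delta_k$. The selected index is therefore at most $l^*$, whatever $\sigma$ is.

For all large $n$, we have $D(V^l,G^{l,n})<2\delta_k$ for every $k\le l\le l^*$. Stage $k$, if reached, then never ends. So at time $1$ the strategy is in some stage $k'\ge k$, and (14) gives $K^n_1\ge U^{k'}_1\ge U^k_1$. Let $n\to\infty$ and then $k\to\infty$. ∎

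### 4.4 Conclusion

Let $\lambda>\liminf_kE_2(\xi_k)$ and $\varepsilon>0$. Passing to a subsequence only increases $\liminf_k\xi_k$, so assume $E_2(\xi_k)<\lambda$ for all $k$.

Fix $k>\lambda$ and take $X^{l,m}\in\mathcal K_\lambda$ with $\liminf_l\liminf_mX^{l,m}_1\ge\xi_k$. Stop these processes at level $k$ and divide by $k$. Apply Lemma 4 to each row $(X^{l,m})_m$, with sufficiently small summable errors, and then apply Lemma 5. Multiplying back by $k$, we obtain $K^{k,n}\in\mathcal K_{\lambda+\varepsilon}$ with

$$\liminf_nK_1^{k,n}\ge\xi_k\wedge k\quad\text{typically}.$$

Hence $\liminf_k\liminf_nK_1^{k,n}\ge\liminf_k\xi_k$ outside a negligible set. It follows that $E_2(\liminf_k\xi_k)\le\lambda+\varepsilon$, which proves the inequality in Theorem 2(a).

The class $\{\xi:E_2(\xi)\le\lambda\}$ is therefore closed under $\liminf$. It contains $K_1$ for every $K\in\mathcal K_\lambda$. Thus $E_2\le E_\infty$, and the reverse inequality is immediate. ∎

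## 5. Proof of Theorem 2(b)

For $C\subset\Omega\times[0,\infty)$, put

$$f_C(\omega)=\sup\{y:(\omega,y)\in C\},\qquad\gamma(C)=E_2(f_C),$$

where $\sup\emptyset=0$. The function $\gamma$ is monotone. By Theorem 2(a), it is continuous along increasing sequences. As in [11], the only decreasing limit we need is supplied by weak compactness.

**Lemma 6.** Let $C$ be compact and nonempty, and let $\Gamma=\{\omega^t:(\omega,y)\in C,\ t\in[0,1]\}$. Then

$$\gamma(C)=\inf_{O\supset C\text{ open}}\gamma(O)=\sup\{\mathbb E_Qf_C:Q\in\mathcal M,\ Q(\Gamma)=1\}<\infty.$$

*Proof.* The set $\Gamma$ is compact and closed under stopping. The function $f_C$ is bounded and upper semicontinuous. Let $\lambda$ exceed the supremum in the statement. By (1), it suffices to find an open $O\supset C$ with $\gamma(O)\le\lambda$.

Let $\mathcal L$ be the vector space of gains with finitely many deterministic trading times $t_i$ and holdings $h_i(\omega^{t_i})$, where each $h_i$ is bounded and continuous on $\Omega$. For $g\in C(\Gamma)$, define

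$$\pi(g)=\inf\{a:\ a+G_1\ge g\text{ on }\Gamma\text{ for some }G\in\mathcal L\}.$$

The set $\Gamma$ contains a constant path, on which all gains vanish. So $\pi$ is finite, monotone, sublinear and preserves constants.

By the Hahn–Banach and Riesz theorems, $\pi(g)=\max_{Q\in\mathcal P}\mathbb E_Qg$, where $\mathcal P$ is the weakly compact set of probability measures on $\Gamma$ dominated by $\pi$. Since $\pi(\pm G_1)\le0$ for all $G\in\mathcal L$, every $Q\in\mathcal P$ is a martingale measure.

Choose continuous $g_j\downarrow f_C$ on $\Gamma$, and maximizers $Q_j\in\mathcal P$ for $g_j$. A subsequence of $(Q_j)$ converges weakly to some $Q\in\mathcal P$. For $j\ge i$ we have $\pi(g_j)\le\mathbb E_{Q_j}g_i$. Hence

$$\lim_j\pi(g_j)\le\inf_i\mathbb E_Qg_i=\mathbb E_Qf_C<\lambda.$$

There is therefore $G\in\mathcal L$ with $\lambda+G_1>f_C\ge0$ on $\Gamma$. Since $G_t(\omega)=G_1(\omega^t)$, we also have $\lambda+G_t>0$ on $\Gamma$ for all $t$. The set

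$$O=\big\{(\omega,y):\ \min_t(\lambda+G_t(\omega))>0,\quad y<\lambda+G_1(\omega)\big\}$$

is open and contains $C$. The process $\lambda+G$, stopped at zero, superhedges $f_O$. Thus $\gamma(O)\le\lambda$. ∎

Choquet's theorem now applies to $\gamma$. The set

$$T=\{(\omega,y):\omega\in\Xi,\ 0\le y<\xi(\omega)\}$$

is analytic, and $f_T=\xi1_\Xi$. For a nonempty compact $C\subset T$, we have $f_C\le\xi$, and the set $\Gamma$ of Lemma 6 lies in $\Xi$. Therefore

$$E_2(\xi1_\Xi)=\sup_{C\subset T\text{ compact}}\gamma(C)\le\sup\{\mathbb E_Q\xi:Q\in\mathcal M,\ Q(\Xi)=1\}.$$

The reverse inequality follows from (1). ∎

## 6. Other conventions

**The raw filtration.** The papers [8, 10] use $(\mathcal F_t^0)$, which allows fewer strategies. Theorem 1 holds there unchanged. The lower bounds were proved against a larger class, and each $M^{m,n}$ uses boundedly many raw stopping times and bounded holdings.

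Theorem 2 holds for raw strategies with three iterated limits in place of two; we do not claim that three are needed. Given a gain $G$, keep its first $n$ trades and delay each by $1/n$. The resulting raw gains $G^n$ converge uniformly to $G$ on every path. If $\lambda+G\ge0$, then $\lambda+\varepsilon+G^n$, stopped at zero, converges to $\lambda+\varepsilon+G$. In particular, $E_\infty$ is the same for both filtrations.

**Restricted sample spaces.** Suppose capital is required to be nonnegative only on $\Xi$. The resulting price lies between the two sides of Theorem 2(b), so it is unchanged. Thus the duality of [10] extends from lower semicontinuous to all Borel claims. Likewise, the Borel duality of [2] holds in every dimension and without $\sigma$-compactness.
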